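# Balanced configurations that are not group-balanced: the sharp dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite subset of a sphere is *balanced* if it is in equilibrium under every distance-dependent force law, and *group-balanced* if its symmetries force this. Leech's 1957 classification shows that the two notions agree in $\mathbb R^3$. Cohn, Elkies, Kumar and Schürmann showed that they differ in $\mathbb R^7$ and conjectured that they agree in $\mathbb R^4$. We disprove this conjecture with a configuration of 16 points, and show that the notions agree in $\mathbb R^n$ exactly when $n\le 3$. We also construct a balanced configuration with trivial symmetry group in $\mathbb R^8$, improving on $\mathbb R^{12}$. We prove the same authors' conjecture that the notions differ for discrete subsets of Euclidean space, with periodic examples in every dimension $n\ge3$; this range is sharp for periodic sets. Finally, we give infinitely many irreducible spherical counterexamples in $\mathbb R^6$. No proof requires a computer.

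## 1. Introduction

### Definitions

Let $\mathcal C$ be a finite subset of a sphere centred at the origin of $\mathbb R^n$. For $x\in\mathcal C$ and $u\in\mathbb R$, call $\{y\in\mathcal C:\langle x,y\rangle=u\}$ a *shell* about $x$. A *symmetry* of $\mathcal C$ is an element of $O(n)$ preserving $\mathcal C$. Following [4, 2], we say that $\mathcal C$ is

- *balanced* if, for each $x\in\mathcal C$, the sum of every shell about $x$ lies in $\mathbb Rx$;
- *group-balanced* if, for each $x\in\mathcal C$, the only vectors fixed by the stabilizer of $x$ in the symmetry group are those in $\mathbb Rx$.

The first condition is equivalent to equilibrium on the sphere under all pairwise forces depending only on distance [2, §1]. The second implies the first, because the stabilizer of $x$ fixes every shell sum. We call $\mathcal C$ *irreducible* if it spans $\mathbb R^n$ and is not the union of two nonempty mutually orthogonal subsets.

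There are Euclidean versions of both notions [2, §5]. A locally finite set $\mathcal E\subset\mathbb R^n$ is *balanced* if
$$\sum_{y\in\mathcal E,\ |y-x|=d}(y-x)=0\qquad\text{for all }x\in\mathcal E,\ d>0 .$$
It is *group-balanced* if, for each $x\in\mathcal E$, the isometries that preserve $\mathcal E$ and fix $x$ have no other common fixed point.

### Previous results

Leech [4] classified the balanced subsets of $S^2$, and all of them are group-balanced. Cohn, Elkies, Kumar and Schürmann [2] proved that this fails in high dimensions. Their lowest-dimensional counterexample has 28 points in $\mathbb R^7$. Their lowest-dimensional example with trivial symmetry group has 25 points in $\mathbb R^{12}$, and its asymmetry is checked by computer. Their conjectures include the following two.

- **[2, Conjecture 3.2]** Every balanced spherical configuration in $\mathbb R^4$ is group-balanced.
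- **[2, Conjecture 5.2]** For all sufficiently large $n$, some discrete subset of $\mathbb R^n$ is balanced but not group-balanced.

Pierson and Wellman [6] proved that a balanced subset of the Euclidean plane is group-balanced if it has an attained positive minimal distance. This covers all periodic sets. They record the spherical problem in $\mathbb R^4$, $\mathbb R^5$ and $\mathbb R^6$ as open. To our knowledge, the dimensions 7 and 12 have not been lowered and neither conjecture has been settled.

### New results

Let $\varphi=(1+\sqrt5)/2$, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, with indices taken modulo $n$.

**Theorem 1.** *For every $n\ge4$, the $4n$ points*
$$\mathcal X_n=\{\pm\varphi e_j\pm e_{j+1}: 1\le j\le n\},$$
*with independent signs, form an irreducible spherical configuration that is balanced but not group-balanced.*

Thus the 16 cyclic shifts of $(\pm\varphi,\pm1,0,0)$ disprove Conjecture 3.2 of [2]. Together with Leech's theorem, this settles the question in every dimension.

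**Corollary.** *All balanced spherical configurations in $\mathbb R^n$ are group-balanced if and only if $n\le3$.*

**Theorem 2.** *There is a balanced configuration of 57 points on the unit sphere of $\mathbb R^8$ whose symmetry group is trivial.*

**Theorem 3.** *For every $n\ge3$ there is a locally finite periodic subset of $\mathbb R^n$ that is balanced but not group-balanced.*

This proves Conjecture 5.2 of [2]. By [6], there is no such set in the plane.

**Theorem 4.** *For every positive multiple $M$ of 12 there is an irreducible configuration of $18M$ points on the unit sphere of $\mathbb R^6$ that is balanced but not group-balanced.*

By comparison, the examples given in [2] are finite in number in each dimension. The four proofs are independent of one another.

## 2. Every dimension from four on

**Proof of Theorem 1.** We use the identities
$$\varphi^2-1=\varphi,\qquad 2\varphi-1=\sqrt5,\qquad \varphi+2=\sqrt5\,\varphi .$$

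All points of $\mathcal X_n$ have squared length $\varphi^2+1$, and their span contains every $e_j$. Any point with index $j$ is non-orthogonal to any point with index $j+1$. Hence $\mathcal X_n$ is irreducible.

The coordinate sign changes and the cyclic shift generate a group acting transitively on $\mathcal X_n$. It therefore suffices to examine
$$x=\varphi e_1+e_2 .$$
A point not orthogonal to $x$ has index $j\in\{n,1,2\}$. The twelve points with these indices are $\pm x$, the five points
$$w=\varphi e_1-e_2,\qquad y_\pm=\varphi e_2\pm e_3,\qquad z_\pm=e_1\pm\varphi e_n,$$
and the negatives of these five. Each of the five has inner product $\varphi$ with $x$.

*The configuration is balanced.* The shell at inner product $\varphi$ has sum
$$w+y_++y_-+z_++z_-=(\varphi+2)e_1+(2\varphi-1)e_2=\sqrt5\,x .$$
The shell at $-\varphi$ has sum $-\sqrt5\,x$. The shell at $0$ is closed under negation, so its sum is zero. The only other nonempty shells are $\{x\}$ and $\{-x\}$.

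*The configuration is not group-balanced.* A symmetry fixing $x$ permutes the shell $\{w,y_+,y_-,z_+,z_-\}$. Since $n\ge4$, the indices $1,2,3,n$ are distinct, so each of $y_+,y_-$ is orthogonal to each of $z_+,z_-$. On the other hand,
$$\langle w,y_\pm\rangle=-\varphi,\qquad \langle w,z_\pm\rangle=\varphi .$$
Thus $w$ is the only member of this shell that is orthogonal to no other member. Every symmetry fixing $x$ therefore fixes $w$, and $w\notin\mathbb Rx$. ∎

**Proof of the Corollary.** Theorem 1 covers $n\ge4$, and $n=3$ follows from Leech's classification [4]. For $n=2$ each shell has at most two points, so balance at $x$ forces the reflection in $\mathbb Rx$ to be a symmetry. The case $n=1$ is trivial. ∎

**Remark.** For $n=3$ the formula for $\mathcal X_n$ gives the icosahedron, in which a rotation of order five permutes the five neighbours of $x$. For $n\ge4$ the neighbours have the same sum, but the rotation is lost.

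The associated Gram matrices are of a kind known in spectral graph theory. The $2n$ vectors $\varphi e_j\pm e_{j+1}$ have Gram matrix $\varphi(\sqrt5\,I+A)$, where $A$ is the adjacency matrix of a signed graph with $A^2=5I$. This graph is a toral tessellation of McKee and Smyth [5] with a perfect matching added. See [7, 8] for such graphs and their relation to tight frames. We claim no novelty for the signed graphs themselves.

## 3. Trivial symmetry group in dimension eight

We take the union of a regular simplex and a subset of the $E_8$ root system, written in the standard coordinates for $E_8\supset A_8$. The subset is selected by an asymmetric block design.

Let $\mathcal D$ consist of the following 24 triples from $\{0,1,\dots,8\}$:
$$\begin{array}{cccccccc}
012&013&023&045&048&056&067&078\\
124&136&147&157&158&168&235&246\\
257&268&278&347&348&358&367&456
\end{array}$$

**Lemma 5.** *Every point lies in exactly eight triples of $\mathcal D$, and every pair of points lies in exactly two. The only permutation of $\{0,\dots,8\}$ preserving $\mathcal D$ is the identity.*

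*Proof.* The *link* of $i$ is the graph on the other eight points in which $jk$ is an edge when $\{i,j,k\}\in\mathcal D$. Reading off the list, the links are the following unions of cycles.

| Point | Link |
|---|---|
| 0 | (1 2 3)(4 5 6 7 8) |
| 1 | (0 2 4 7 5 8 6 3) |
| 2 | (0 1 4 6 8 7 5 3) |
| 3 | (0 1 6 7 4 8 5 2) |
| 4 | (0 5 6 2 1 7 3 8) |
| 5 | (0 4 6)(1 7 2 3 8) |
| 6 | (0 5 4 2 8 1 3 7) |
| 7 | (0 6 3 4 1 5 2 8) |
| 8 | (0 4 3 5 1 6 2 7) |

Each link is 2-regular on eight vertices, which proves the first assertion.

Let $\sigma$ preserve $\mathcal D$. Only 0 and 5 have disconnected links. The triangle in the link of 5 contains 0, whereas the triangle in the link of 0 does not contain 5. So $\sigma$ cannot interchange 0 and 5, and it fixes both.

Consequently $\sigma$ induces an automorphism of each of the pentagons $(4\,5\,6\,7\,8)$ and $(1\,7\,2\,3\,8)$. On the first it fixes 5, so it acts either trivially or as the permutation $(4\,6)(7\,8)$.

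In the first case $\sigma$ fixes the two vertices 7 and 8 of the second pentagon. It then fixes that pentagon pointwise, so $\sigma$ is the identity.

In the second case $\sigma$ interchanges 7 and 8. On the second pentagon it therefore fixes 1 and interchanges 2 and 3. It then sends $246\in\mathcal D$ to $346\notin\mathcal D$, a contradiction. ∎

**Proof of Theorem 2.** Index the coordinates of $\mathbb R^9$ by $0,\dots,8$. Let $\mathbf 1$ be the all-ones vector and let $V=\mathbf 1^\perp\cong\mathbb R^8$. For a point $i$ and any triple $T$, put
$$p_i=e_i-\tfrac19\mathbf 1,\qquad r_T=\sum_{i\in T}p_i .$$
The $p_i$ span $V$ and sum to zero. Their inner products are
$$\langle p_i,p_j\rangle=\delta_{ij}-\tfrac19,\qquad
\langle p_i,r_T\rangle=\begin{cases}\ \ \,2/3,&i\in T,\\-1/3,&i\notin T,\end{cases}\qquad
\langle r_T,r_U\rangle=|T\cap U|-1 .$$
In particular, no $p_i$ is parallel to any $r_T$, and $r_T\ne-r_U$ for all triples $T,U$. Set
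$$P=\{p_0,\dots,p_8\},\qquad R=\{\pm r_T:T\in\mathcal D\},\qquad
\mathcal C=\tfrac3{\sqrt8}P\ \cup\ \tfrac1{\sqrt2}R .$$
Then $\mathcal C$ consists of $9+48=57$ unit vectors of $V$.

*The configuration is balanced.* Each shell of $\mathcal C$ about $x$ is the disjoint union of a rescaled level set of $\langle x,\cdot\rangle$ on $P$ and a rescaled level set on $R$, either of which may be empty. It therefore suffices to show that, for $x=p_i$ and for $x=r_T$ with $T\in\mathcal D$, each such level set has its sum in $\mathbb Rx$. The case $x=-r_T$ gives the same level sets as $x=r_T$.

(a) For $x=p_i$, the two level sets on $P$ have sums $p_i$ and $-p_i$.

(b) For $x=r_T$, the two level sets on $P$ have sums $r_T$ and $-r_T$.

(c) For $x=p_i$, Lemma 5 gives
$$\sum_{U\in\mathcal D,\ i\in U}r_U=8p_i+2\sum_{j\ne i}p_j=6p_i,\qquad
\sum_{U\in\mathcal D}r_U=8\sum_jp_j=0 .$$
The triples not containing $i$ therefore contribute $-6p_i$. The level sets on $R$ at the values $\frac23,-\frac13,-\frac23,\frac13$ have sums $6p_i,-6p_i,-6p_i,6p_i$, respectively.

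(d) By (c),
$$\sum_{U\in\mathcal D}\langle p_i,r_U\rangle r_U=\tfrac23(6p_i)-\tfrac13(-6p_i)=6p_i .$$
Fix $T\in\mathcal D$. Sum this identity over $i\in T$ and remove the term $U=T$, which equals $2r_T$. This gives
$$\sum_{U\in\mathcal D\setminus\{T\}}\langle r_T,r_U\rangle\,r_U=4r_T .$$
All coefficients on the left lie in $\{-1,0,1\}$. The left side is therefore exactly the sum of the elements of $R$ having inner product 1 with $r_T$. The level set at $-1$ has sum $-4r_T$. The level set at $0$ is closed under negation, and those at $\pm2$ are $\{\pm r_T\}$, respectively.

Hence $\mathcal C$ is balanced.

*The symmetry group is trivial.* The points of $\mathcal C$ whose negatives are not in $\mathcal C$ are exactly those of $\frac3{\sqrt8}P$. So every symmetry $g\in O(V)$ satisfies $gp_i=p_{\sigma(i)}$ for some permutation $\sigma$.

For $T\in\mathcal D$ we then have $r_{\sigma(T)}=gr_T\in R$. This vector is not of the form $-r_U$, so $\sigma(T)\in\mathcal D$. By Lemma 5, $\sigma$ is the identity. Since the $p_i$ span $V$, so is $g$. ∎

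## 4. Euclidean space

We stack four translates of a hexagonal lattice in the repeating order $ABACABAD$.

**Proof of Theorem 3.** Identify $\mathbb R^2$ with $\mathbb C$, and put $\omega=e^{2\pi i/3}$ and $L=10\,\mathbb Z[\omega]$. The four cosets of $2L$ in $L$ are
$$L_0=2L,\qquad L_1=10+2L,\qquad L_2=10\omega+2L,\qquad L_3=10\omega^2+2L .$$
Multiplication by $\omega$ permutes $L_1,L_2,L_3$ cyclically. So for each $\rho\ge0$ these three cosets contain the same number $b(\rho)$ of vectors of length $\rho$. Let $a(\rho)$ be the corresponding number for $L_0$.

Partition $\mathbb Z$ into the four progressions
$$H_0=2\mathbb Z,\qquad H_1=1+4\mathbb Z,\qquad H_2=3+8\mathbb Z,\qquad H_3=7+8\mathbb Z,$$
and define
$$\mathcal E=\bigcup_{j=0}^3L_j\times H_j\times(10\mathbb Z)^{n-3}\ \subset\ \mathbb C\times\mathbb R\times\mathbb R^{n-3}.$$
This is a union of eight cosets of the lattice $2L\times8\mathbb Z\times(10\mathbb Z)^{n-3}$. Write its points as $(z,t,w)$. Call $t$ the *height*, and call the direction of $e=(0,1,0)$ *vertical*.

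*The set is balanced.* Fix $x=(z_0,t_0,w_0)\in\mathcal E$, with $z_0\in L_j$ and $t_0\in H_j$. For $d>0$ let
$$F=\sum_{y\in\mathcal E,\ |y-x|=d}(y-x).$$
The isometry $(z,t,w)\mapsto(2z_0-z,\ t,\ 2w_0-w)$ fixes $x$. It preserves $\mathcal E$ because $2z_0-z\equiv z\pmod{2L}$ for $z\in L$. Hence $F$ is vertical.

Now fix $\rho\ge0$ and $w\in(10\mathbb Z)^{n-3}$. For $s\in\mathbb Z$, let $N(s)$ be the number of points $(z,t_0+s,w)\in\mathcal E$ with $|z-z_0|=\rho$. The height $t_0+s$ lies in exactly one $H_k$, and the coset $L_k-z_0$ equals $L_0$ precisely when $k=j$. Therefore
$$N(s)=\begin{cases}a(\rho),&t_0+s\in H_j,\\ b(\rho),&t_0+s\notin H_j.\end{cases}$$
The progression $H_j$ is symmetric about its element $t_0$, so $N(s)=N(-s)$. The points counted by $N(s)$ and $N(-s)$ are at the same distance from $x$ and have opposite vertical displacements from it. Summing over $\rho$, $w$ and $s$ shows that the vertical component of $F$ vanishes. Thus $F=0$.

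*The set is not group-balanced.* The origin lies in $\mathcal E$. Points of $\mathcal E$ on different vertical lines are at distance at least 10, so the nearest neighbours of the origin are exactly $\pm2e$. An isometry $g$ preserving $\mathcal E$ and fixing the origin is linear, and so satisfies $ge=\pm e$.

Suppose $ge=-e$. Then $g$ maps vertical lines to vertical lines and negates heights. Each vertical line that meets $\mathcal E$ does so in one of the height sets $H_0,\dots,H_3$. But a line with height set $H_1$ is sent to a line with height set $-H_1=3+4\mathbb Z$, which is none of these four.

Hence $ge=e$, and the stabilizer of the origin fixes the whole vertical axis. ∎

## 5. Infinitely many irreducible examples in dimension six

Identify $\mathbb R^6$ with $\mathbb C^3$. Write $h(x,y)=\sum_k\overline{x_k}\,y_k$, so that $\langle x,y\rangle=\operatorname{Re}h(x,y)$. Let $\mu_m$ be the group of $m$th roots of unity.

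We use the standard four mutually unbiased bases of $\mathbb C^3$ [3]. With $a,b,k\in\mathbb Z/3$, they are
$$B_\infty=\{e_0,e_1,e_2\},\qquad B_a=\{v_{a,0},v_{a,1},v_{a,2}\},\qquad
v_{a,b}=\frac1{\sqrt3}\sum_k\omega^{ak^2+bk}e_k .$$
Each is an orthonormal basis. Completing the square and using $\sum_k\omega^{\pm k^2}=\pm i\sqrt3$ gives
$$h(e_k,v_{a,b})\in\tfrac1{\sqrt3}\mu_3,\qquad h(v_{a,b},v_{a\pm1,b'})\in\pm\tfrac i{\sqrt3}\mu_3 .\tag{1}$$

**Proof of Theorem 4.** Put
$$\Phi_\infty=\Phi_0=\mu_{2M},\qquad \Phi_1=\mu_M,\qquad \Phi_2=\mu_{2M}\setminus\mu_M .$$
Let $Y_a=\{\zeta v:\zeta\in\Phi_a,\ v\in B_a\}$ and $\mathcal Y=Y_\infty\cup Y_0\cup Y_1\cup Y_2$. Note that $i,\omega\in\mu_M$, because $12\mid M$.

The set $\mathcal Y$ has $18M$ points, forming twelve regular polygons in twelve distinct complex lines. Two of these lines are orthogonal exactly when they come from the same basis. So the non-orthogonality graph on the lines is connected. Each polygon spans its line over $\mathbb R$, and adjacent vertices of a polygon are not orthogonal. Hence $\mathcal Y$ is irreducible.

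*The configuration is balanced.* Define unitary maps by $Ze_k=\omega^ke_k$ and $Xe_k=e_{k-1}$. Then
$$Zv_{a,b}=v_{a,b+1},\qquad Xv_{a,b}=\omega^{a+b}v_{a,b+2a},\qquad Z^aXv_{a,b}=\omega^{a+b}v_{a,b}.$$
Thus $Z$, $X$ and the scalar $\omega$ preserve $\mathcal Y$. Each of the four bases is an eigenbasis of $Z$ or of some $Z^aX$, with the three distinct eigenvalues $1,\omega,\omega^2$. Multiplying by a suitable power of $\omega$, we obtain for each $x\in\mathcal Y$ a symmetry whose fixed space is exactly $\mathbb Cx$.

The sum of a shell $S$ about $x$ is therefore $\lambda x$, where $\lambda=\sum_{y\in S}h(x,y)$. We must show that $\lambda$ is real.

Consider one polygon $\Phi_av$. If $h(x,v)=0$, it contributes nothing to $\lambda$. Otherwise $h(x,v)=r\zeta$ with $r>0$ and $\zeta\in\mu_{2M}$; this is clear if $x\in\mathbb Cv$, and follows from (1) in the remaining cases. Then $h(x,\cdot)$ maps the polygon bijectively onto $r\zeta\Phi_a$. The set $\zeta\Phi_a$ is $\mu_{2M}$, $\mu_M$ or $\mu_{2M}\setminus\mu_M$, and each of these is closed under complex conjugation. The values with a given real part therefore have a real sum. Hence $\lambda\in\mathbb R$.

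*The configuration is not group-balanced.* Let $g\in O(6)$ be a symmetry fixing $e_0$. We show that $g$ is complex linear. It then fixes $ie_0\notin\mathbb Re_0$, which completes the proof.

Points in different polygons have inner product at most $1/\sqrt3$. Adjacent vertices of one polygon have inner product at least $\cos(\pi/6)>1/\sqrt3$. So the polygons are the connected components of the graph that joins points with inner product greater than $1/\sqrt3$. Thus $g$ permutes the polygons and their complex lines.

On each line, $g$ is a real isometry onto a complex line, so it is complex linear or antilinear there. For non-orthogonal lines $\ell,\ell'$, the orthogonal projection $\ell\to\ell'$ is a complex linear bijection, and $g$ intertwines it with the projection $g\ell\to g\ell'$. Hence $g$ has the same type on $\ell$ and on $\ell'$. By connectedness, $g$ is complex linear or antilinear on all of $\mathbb C^3$.

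Suppose $g$ is antilinear, so that $h(gx,gy)=\overline{h(x,y)}$. Since $g$ preserves orthogonality of lines, it permutes the four sets $Y_a$. It preserves $Y_\infty$, which contains $e_0$. It then preserves $Y_0$, the only other one with $6M$ points. It also preserves $Y_1$, because $h(e_0,Y_1)=3^{-1/2}\mu_M$ is closed under conjugation and disjoint from $h(e_0,Y_2)$.

Now consider Bargmann's triple product [1],
$$\tau(x,y,z)=h(x,y)\,h(y,z)\,h(z,x).$$
It is unchanged when its arguments are multiplied by unit scalars. By (1), it lies in $3^{-3/2}\,i\mu_3$ for all $(x,y,z)\in Y_\infty\times Y_0\times Y_1$. The map $g$ preserves this product of sets and conjugates $\tau$. This is impossible, because $i\mu_3$ is disjoint from its conjugate $-i\mu_3$. Hence $g$ is complex linear. ∎

## 6. Remaining questions

The dimension ranges in Theorems 1 and 3 are optimal. We do not know whether Theorem 2 is optimal. Apart from a single point in $\mathbb R^1$, the least dimension of a balanced spherical configuration with trivial symmetry group lies between 4 and 8. We also do not know whether 16 is the least size of a counterexample in $\mathbb R^4$, or whether there are infinitely many irreducible counterexamples in $\mathbb R^4$ or $\mathbb R^5$.

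## References

1. V. Bargmann, *Note on Wigner's theorem on symmetry operations*, J. Math. Phys. 5 (1964), 862–868.
2. H. Cohn, N. D. Elkies, A. Kumar and A. Schürmann, *Point configurations that are asymmetric yet balanced*, Proc. Amer. Math. Soc. 138 (2010), 2863–2872; arXiv:0812.2579.
3. I. D. Ivanović, *Geometrical description of quantal state determination*, J. Phys. A 14 (1981), 3241–3245.
4. J. Leech, *Equilibrium of sets of particles on a sphere*, Math. Gaz. 41 (1957), 81–90.
5. J. McKee and C. Smyth, *Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$*, J. Algebra 317 (2007), 260–290.
6. L. Pierson and J. Wellman, *Balanced configurations of points in the plane*, arXiv:2208.02426 (2022).
7. Z. Stanić, *Signed graphs with two eigenvalues and vertex degree five*, Ars Math. Contemp. 22 (2022).
8. P. Wissing and E. R. van Dam, *Unit gain graphs with two distinct eigenvalues and systems of lines in complex space*, arXiv:2105.09149 (2021).
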